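\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{slashed}

\begin{document}

\title{Complete one-loop fermion self-energy, effective mass, and condensate
in a Yang-Mills plane wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the renormalized on-shell one-loop self-energy of a fermion in a
Yang-Mills plane wave, with both the fermion and the gluon dressed to all orders
in the background. The formula contains all spin terms and holds for any compact
gauge group, any representation, and any Coleman pulse, including noncommuting
color profiles. For commuting periodic waves, we regulate the infrared region by
a gauge-invariant gluon mass $\lambda$. The width then diverges as $1/\lambda$,
with a coefficient that we calculate, while the real mass shift has a finite
limit. In a weak wave, this limit is negative and linear in the amplitude, rather
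than quadratic. The induced fermion condensate is zero in every Coleman wave.
\end{abstract}

\section{Introduction}

A coherent color field changes the self-energy of a quark that passes through it.
Such fields are used to model the first stage of a heavy-ion collision, and plane
waves are the simplest examples that can be treated without expanding in the
amplitude.

In QED, a plane wave does not polarize the vacuum \cite{Schwinger}. The one-loop
electron mass shift is known in a constant crossed field \cite{Ritus} and in an
arbitrary wave \cite{BKMS,DP}, including its spin dependence
\cite{IKT,Torgrimsson}. In Yang-Mills theory, the gluon also interacts with the
wave. For waves in a Cartan subalgebra, the dressed propagators are given in
\cite{ACMN,GluonProp,AI}, and the one-loop gluon helicity flip was calculated in
\cite{AI}. Gluon emission in a constant Cartan field, which is the absorptive
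part of the quark self-energy, was studied in \cite{Zakharov,Synch}. Zakharov
\cite{Zakharov} identified the relative force that controls the emission and
found that the spectrum of massless charged gluons grows as $x^{-4/3}$ at small
momentum fraction $x$. We know of no calculation of the dispersive part in a
Yang-Mills wave with a dressed gluon, and of no one-loop self-energy in the
noncommuting waves of Coleman \cite{Coleman}.

Parazian \cite{Parazian} recently considered the vertex, the mass shift, and the
condensate in a Yang-Mills wave, and applied the method to spin precession in
\cite{Parazian2}. These papers dress the fermion line and use the free gluon
propagator. Ref.~\cite{Parazian} reports a finite mass correction, quadratic in
the amplitude of a monochromatic wave, and a nonzero induced condensate.

Here we include the interaction of the gluon with the wave, and the conclusions
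change. Our first result, Eq.~(\ref{main}), is the complete one-loop self-energy
in an arbitrary Coleman pulse. Our second result concerns commuting periodic
waves, a class that contains the monochromatic wave of \cite{Parazian}. When the
gluon mass is removed, the width diverges according to Eq.~(\ref{width}), but the
real mass shift stays finite. For a quark of color $i$ in a weak $SU(N)$ wave
with transverse potential $gA_\perp=\mathrm{diag}(a_1,\dots,a_N)$, it is
\begin{equation}
\mathrm{Re}\,\delta m_i\simeq-\frac{\alpha_s}{2}\sum_{j\neq i}
\big\langle |a_i-a_j|^2\big\rangle^{1/2},
\label{SUN}
\end{equation}
where the brackets denote the cycle average. We also show that the induced
condensate vanishes.

Section 2 describes the background and the propagators. Section 3 constructs the
vertices and the renormalized self-energy. The effective mass is extracted in
Section 4 and the condensate in Section 5. Section 6 discusses the results and
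their limits.

\section{Propagators in the Yang-Mills plane wave}

We write $ds^2=2\,dt\,dz-dr^2$, where $t=x^+=n\cdot x$, $z=x^-$, and $r$ is the
transverse position. The coupling is absorbed in the background, so that
$D_\mu=\partial_\mu+i\mathcal A_\mu$. The generators obey $T^aT^a=C_F$, the
fermion mass is $m>0$, and $\alpha_s=g^2/4\pi$. Coleman's solution of the
Yang-Mills equations \cite{Coleman} is
\begin{equation}
\mathcal A_+=-r\cdot f(t),\qquad \mathcal A_-=\mathcal A_i=0,\qquad
\mathcal F_{+i}=f_i(t).
\label{wave}
\end{equation}
The profiles $f_1,f_2$ are arbitrary continuous functions with values in the Lie
algebra. We call the wave a pulse if $f$ has compact support. We call it
commuting if all $f_i(t)$ lie in one Cartan subalgebra. A commuting wave is gauge
equivalent to a transverse potential $a_i(t)$ with $\dot a=f$.

The monochromatic field $\mathcal A_\mu=\varepsilon_\mu\cos\omega t$,
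$\varepsilon_-=0$, used in \cite{Parazian} is a solution only if it is commuting.
Indeed, its field equations are $\sum_j[\varepsilon_j,[\varepsilon_j,X]]=0$ for
$X=\varepsilon_1,\varepsilon_2,\varepsilon_+$. The invariant scalar product with
$X$ gives $\sum_j\|[\varepsilon_j,X]\|^2=0$.

We quantize in the axial gauge $A_-=0$. In this gauge, the Lagrangian is linear
in $A_+$ apart from the term $(\partial_-A_+)^2$. Since
$\partial_-\mathcal A_+=0$, the background adds to the light-front Hamiltonian
only $\mathcal A_+^a$ times the color charge density, as in \cite{BKS}. The
emission vertices and the instantaneous vertices keep their vacuum form. A
particle of mass $m$ and momentum $P^+=p$ evolves with
\begin{equation}
h(t)=\frac{P_\perp^2+m^2}{2p}-r\cdot f(t),
\label{h}
\end{equation}
where $f$ is taken in its color representation. Both $p$ and the light-front
helicity are conserved.

For commuting waves, we use a gauge-invariant infrared regulator. We add an
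adjoint Higgs field without Yukawa coupling, with a generic expectation value in
the span of the $f_i(t)$. The wave remains an exact solution. A gluon with root
$\beta$ gets a mass $\lambda_\beta>0$ if $\beta(f)\not\equiv0$. We call these
gluons charged; the neutral ones stay massless. For noncommuting waves,
$\lambda=0$ in all formulas.

We shall need the propagator $K$ of the Hamiltonian $q^2/2\mu-\rho\cdot\hat F(t)$,
where $q=-i\nabla_\rho$. Here $\hat F_i(t)$ are self-adjoint, strongly continuous
operators on an auxiliary space, with $\|\hat F_i\|\le L$. For $\tau=t-t'>0$,
define
\begin{align}
\Delta&=\int_{t'}^t ds\,\frac{s-t'}{\tau}\hat F(s),\qquad
\Delta'=-\int_{t'}^t ds\,\frac{t-s}{\tau}\hat F(s),\qquad d=\Delta-\Delta',
\notag\\
\Phi&=\int_{t'}^t\!\!\int_{t'}^t ds\,ds'\,
\frac{(t-s_>)(s_<-t')}{\tau}\,\hat F(s)\cdot\hat F(s'),
\label{defs}
\end{align}
where $s_>$ and $s_<$ are the larger and the smaller of $s,s'$. Following
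Feynman's operator calculus \cite{Feynman}, let $\mathcal P$ mean that an
expression is expanded in $\hat F$ and all factors are ordered with later times
on the left. Then
\begin{equation}
K(\rho,t;\rho',t')=\frac{\mu}{2\pi i\tau}\,e^{i\mu(\rho-\rho')^2/2\tau}\,
\mathcal P\exp\Big(i\rho\cdot\Delta-i\rho'\cdot\Delta'-\frac{i\Phi}{2\mu}\Big).
\label{K}
\end{equation}
For a numerical force, this is the usual propagator in a linear potential. Each
term of the Dyson series is an integral of a time-ordered product of forces
against a free correlator of $\rho$. That correlator is the same for numerical
and operator-valued forces, so (\ref{K}) holds term by term in general. The
series is majorized in norm by $\exp[L\tau(|\rho|+|\rho'|)+L^2\tau^3/12\mu]$.
It therefore converges, with its derivatives, for every field strength.

For a pulse of length $\ell$, there is a better bound at large $\tau$. On the
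support of $\hat F$, the kernel of $\Phi$ differs by at most $2\ell$ from a
constant $c\in[0,\tau/4]$. Write $\Phi=c\,d^2+\Phi_1$. For a polynomial $Q$ in
$\Delta,\Delta'$,
\[
\mathcal P\{Qe^{-i\Phi/2\mu}\}=e^{ic\nabla_y^2/2\mu}\,
\mathcal P\{Qe^{-i\Phi_1/2\mu+iy\cdot d}\}\Big|_{y=0}.
\]
For real $y$, the factor $e^{iy\cdot d}$ only inserts unitary operators between
the other factors. The function of $y$ on the right and its derivatives are
therefore bounded uniformly in $y,t,t'$. Integration by parts in its Fresnel
transform shows that the left side grows at most as a power of $\tau$.

\section{Vertex functions and renormalized self-energy}

Let a fermion with momentum $P$ emit a gluon with $k^+=xp$, and put
\begin{equation}
q=k_\perp-xP_\perp,\qquad \mu=x(1-x)p,\qquad M^2=x^2m^2+(1-x)\lambda^2 .
\end{equation}
We use the spinors $u(P)=(\slashed P+m)\eta/\sqrt{2P^+}$, where $\gamma^+\eta=0$
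and $\bar\eta_{s'}\gamma^-\eta_s=2\delta_{s's}$. On the two-dimensional space of
the $\eta$'s, we represent $\gamma^j$ by $i\sigma_j$. By transverse boost
invariance, the vertex may be evaluated at $P_\perp=0$. For the transverse
polarizations $j=1,2$,
\begin{align}
\Gamma_j(q)&=\frac{1}{2p\sqrt{1-x}}\,
\bar\eta\big[(1-x)p\gamma^-+\gamma^iq_i+m\big]
\Big[\frac{q_j}{xp}\gamma^+-\gamma^j\Big]\big[p\gamma^-+m\big]\eta\notag\\
&=\frac{1}{\sqrt{1-x}}\Big[\frac{2(1-x)}{x}q_j+(\sigma\cdot q)\sigma_j
+ixm\sigma_j\Big].
\end{align}
The longitudinal polarization is $-\lambda n^\mu/k^+$ in this gauge \cite{Soper},
and it gives $\Gamma_L=-2\lambda\sqrt{1-x}/x$. Using
$\sigma_j\sigma_i\sigma_j=0$ and $\sigma_j\sigma_3\sigma_j=-2\sigma_3$, we find
$\sum\Gamma^\dagger(q)\Gamma(q')=2\mathcal N(q,q')/(1-x)$, where
\begin{align}
\mathcal N&=B\,q\cdot q'-i\frac{2-x}{x}\sigma_3\,q\times q'
+im(1-x)\,\sigma\cdot(q-q')+E,\label{N}\\
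B&=\frac{1+(1-x)^2}{x^2},\qquad E=x^2m^2+\frac{2(1-x)^2\lambda^2}{x^2}.\notag
\end{align}

The wave carries no $P^+$, so the only intermediate state at order $g^2$ is a
fermion and a gluon with $0<x<1$. In the coordinates $R=xr_g+(1-x)r_{q'}$ and
$\rho=r_g-r_{q'}$, the sum of their Hamiltonians (\ref{h}) is
\begin{equation}
\Big[\frac{P_\perp^2+m^2}{2p}-R\cdot f^{\rm tot}\Big]
+\frac{q^2+M^2}{2\mu}-\rho\cdot F,\qquad F=f^g-xf^{\rm tot}.
\label{twobody}
\end{equation}
Here $f^g$ acts on the gluon color and $f^{\rm tot}$ on the total color. Let
$U(t)$ and $\tilde U(t)$ be the evolution operators of (\ref{h}) and of the
bracket in (\ref{twobody}), starting from a fixed time before the pulse.

The color part of the vertex is the map
$\mathcal T\chi=\sum_aT^a\chi\otimes e_a$, where $e_a$ is the gluon color basis.
Color conservation gives $f^{\rm tot}\mathcal T=\mathcal Tf$, and hence
\begin{equation}
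\tilde U(t)\,\mathcal T=\mathcal T\,U(t).
\label{ward}
\end{equation}
The motion of $R$ therefore cancels against the external lines. What remains is
the relative motion, with the force
\begin{equation}
\hat F(s)=\tilde U(s)^\dagger F(s)\,\tilde U(s).
\end{equation}
This is an operator in $R$ and in color. It is bounded because $\tilde U$ is
unitary, so (\ref{K}) applies even when the profiles do not commute.

We define the self-energy by writing the one-fermion amplitude as
\begin{equation}
S=U\Big[1-\frac{i}{2p}\int d\bar t\;\delta M^2(\bar t)\Big],
\end{equation}
where $U$ is evaluated after the pulse. The gluon is emitted at
$t'=\bar t-\tau/2$ and absorbed at $t=\bar t+\tau/2$. Second-order perturbation
theory, with the two-body measure $dx\,d^2q/[16\pi^3x(1-x)]$ \cite{LB}, gives
\begin{equation}
\delta M^2=-\alpha_s\int_0^1dx\,\frac{i}{2\mu}\int_0^\infty d\tau\;
\mathcal T^\dagger e^{-iM^2\tau/2\mu}\sum_{\rm pol}
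\langle0|\Gamma^\dagger(K-K_0)\Gamma|0\rangle\,\mathcal T .
\label{second}
\end{equation}
Here $|0\rangle$ is the state $\rho=0$, and $K_0$ is (\ref{K}) at $\hat F=0$. The
subtraction of $K_0$ is the on-shell renormalization. The term with $K_0$ and the
instantaneous self-energies do not depend on the wave. They cancel against the
mass counterterm and the wave-function factor, exactly as in vacuum. The Feynman
prescription is $m^2\to m^2-i\epsilon$, $\lambda^2\to\lambda^2-i\epsilon$. By the
last estimate of Section 2, it makes the time integrals converge at each $x$.

Differentiating (\ref{K}) at $\rho=\rho'=0$ replaces $q$ by $\Delta$, $q'$ by
$\Delta'$, and $q_iq'_j$ by $\Delta_i\Delta'_j-i\mu\delta_{ij}/\tau$ under the
symbol $\mathcal P$. With $\Theta=M^2\tau+\Phi$,
\begin{equation}
\delta M^2=-\frac{\alpha_s}{2\pi}\int_0^1\frac{dx}{1-x}\int_0^\infty
\frac{d\tau}{\tau}\,\mathcal T^\dagger\mathcal P\Big\{\Big[
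\mathcal N(\Delta,\Delta')-\frac{2i\mu B}{\tau}\Big]e^{-i\Theta/2\mu}
-(\hat F=0)\Big\}\mathcal T .
\end{equation}
We remove the $\tau^{-2}$ term by a partial integration known from QED
\cite{Dinu}. From (\ref{defs}), $\partial_t\Phi=\Delta^2$ and
$\partial_{t'}\Phi=-\Delta'^2$. These are identities between kernels, so they
remain true under $\mathcal P$. At fixed $\bar t$, they give
$\Delta\cdot\Delta'=\partial_\tau\Theta-M^2-d^2/2$, and therefore
\[
\frac1\tau\Big(\Delta\cdot\Delta'-\frac{2i\mu}{\tau}\Big)e^{-i\Theta/2\mu}
=\partial_\tau\Big(\frac{2i\mu}{\tau}e^{-i\Theta/2\mu}\Big)
-\frac{M^2+d^2/2}{\tau}\,e^{-i\Theta/2\mu}.
\]
After the subtraction, the boundary term at $\tau=0$ vanishes because
$\Phi=O(\tau^3)$. Since $E-BM^2=-(1-x)(2m^2+\lambda^2)$, we arrive at
\begin{align}
\delta M^2(\bar t)={}&\frac{\alpha_s}{2\pi}\int_0^1dx\int_0^\infty
\frac{d\tau}{\tau}\;\mathcal T^\dagger e^{-iM^2\tau/2\mu}\,
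\mathcal P\Big\{(2m^2+\lambda^2)\big(e^{-i\Phi/2\mu}-1\big)\notag\\
&+\Big[\Big(\frac1{x^2}+\frac1{2(1-x)}\Big)d^2
+\frac{i(2-x)}{x(1-x)}\,\sigma_3\,\Delta\times\Delta'
-im\,\sigma\cdot d\Big]e^{-i\Phi/2\mu}\Big\}\,\mathcal T .
\label{main}
\end{align}
This is the renormalized one-loop self-energy in an arbitrary Coleman pulse. It
is an operator in spin, color, and transverse position. At each $x$, the
integrand is a norm-convergent series and is bounded as $\tau\to0$, so no further
counterterm is needed.

For a commuting wave, $\hat F=F$ and the ordering can be dropped. Let the fermion
have weight $\nu$. Each gluon color $\beta$, a root or zero, is a separate
channel, in which the three particles see the potentials
\[
a_q=\nu(a),\qquad a_g=\beta(a),\qquad a_{q'}=a_q-a_g .
\]
Put $a_x=a_g-xa_q$. Let $[a_x]$ and $V_x$ be its mean and its variance over the
interval $(t',t)$. Then
\begin{equation}
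\Delta=a_x(t)-[a_x],\qquad\Delta'=a_x(t')-[a_x],\qquad\Phi=\tau V_x ,
\label{abelian}
\end{equation}
and
\begin{equation}
\delta M^2=\frac{\alpha_s}{2\pi}\sum_\beta C_\beta I_\beta,\qquad
C_\beta=\mathcal T^\dagger\Pi_\beta\mathcal T\ge0,\qquad\sum_\beta C_\beta=C_F .
\label{channels}
\end{equation}
Here $\Pi_\beta$ projects on the gluon color, and $I_\beta$ is the double
integral in (\ref{main}) without $\mathcal T$ and $\mathcal P$. For a fundamental
$SU(N)$ quark of color $i$, the roots have $a_g=a_i-a_j$ and $C_\beta=1/2$, and
$C_0=(N-1)/2N$.

We can verify directly that the background Feynman gauge also gives
(\ref{channels}). There the gluon propagator is the scalar one times
$-\Lambda^{\mu\nu}$, where $\Lambda$ is the null rotation that takes the kinetic
momentum $k(t')$ to $k(t)$. The fermion propagator consists of an on-shell part
and an instantaneous part proportional to $\slashed n\,\delta(t-t')$; see
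Eqs.~(2.17) and (2.21) of \cite{AI}. For the on-shell part, the $k^-$ integral
has two denominators and restricts $x$ to $(0,1)$. Completeness gives
\[
-\Lambda^{\mu\nu}=\sum_j\epsilon_j^\mu(t)\epsilon_j^\nu(t')
+\frac{\lambda^2n^\mu n^\nu}{(k^+)^2}
-\frac{k^\mu(t)n^\nu+n^\mu k^\nu(t')}{k^+},
\]
where $\epsilon_j$ are the transverse polarizations. The first two terms
reproduce (\ref{N}). In the last one,
$\bar u'\slashed ku=\mathcal E\,\bar u'\slashed nu$ with
$\mathcal E=(q^2+M^2)/2\mu$, and $\bar u'\slashed nu$ is constant. This term is
therefore proportional to
\[
[\mathcal E(t)+\mathcal E(t')]\,e^{-i\int_{t'}^t\mathcal E}
=2i\,\partial_\tau e^{-i\int_{t'}^t\mathcal E},
\]
whose $\tau$ integral does not depend on the field. The instantaneous part,
including its $k^+=0$ mode, involves the gluon propagator at $t=t'$. As shown in
Section 5, the field-dependent terms of that propagator contain $n_\mu$ or
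$n_\nu$. They are annihilated by $\gamma^\mu\slashed n\gamma^\nu$. Hence the two
gauges agree after the vacuum subtraction.

Three known results check the signs and the normalization of (\ref{main}).

First, the part linear in $f$ is the one-loop vertex at zero momentum transfer. A
Pauli term $(F_2/4m)\sigma^{\mu\nu}\mathcal F_{\mu\nu}$ contributes
$F_2(p/m)\,\sigma\cdot f$ to $\delta M^2$. Using
$\mathcal T^\dagger F\mathcal T=(C_A/2-xC_F)f$ and a common mass $\lambda\ll m$,
we get
\[
F_2=\frac{\alpha_s}{\pi}\int_0^1dx\,\frac{m^2x(1-x)(xC_F-C_A/2)}{M^2}
\simeq\frac{\alpha_s}{2\pi}\Big[C_F+C_A\Big(1-\ln\frac m\lambda\Big)\Big].
\]
This contains Schwinger's term and coincides with the chromomagnetic coefficient
of \cite{EH} when the scale there is replaced by $\lambda$.

Second, take QED in a constant field, so that $F=-xf$, $d=F\tau$, and
$\Phi=F^2\tau^3/12$. For $\chi=p|f|/m^3\gg1$, the $d^2$ term dominates. Its
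$\tau$ integral is $\frac13\Gamma(\frac23)(24\mu|F|)^{2/3}e^{-i\pi/3}$, and the
$x$ integral gives
\[
\frac{\delta M^2}{2m}\simeq
\frac{7\,\Gamma(2/3)}{27\sqrt3}\,(1-i\sqrt3)\,\alpha m\,(3\chi)^{2/3},
\]
which is the result of Ritus \cite{Ritus}.

Third, in a constant Cartan field at $\lambda=0$, the spin average of
$-\mathrm{Im}\,\delta M^2/p$ at fixed $x$ equals the emission spectrum in
Eq.~(11) of \cite{Zakharov}.

\section{Fermion effective mass}

Consider a commuting wave $a(t)=\xi\,a^{(0)}(t)$, where $\xi>0$ and $a^{(0)}$ is
real analytic and periodic with zero mean. Any polarization is allowed. We define
the mass shift by the cycle average of (\ref{channels}),
\begin{equation}
\delta m=\frac{\langle\delta M^2\rangle}{2m}.
\end{equation}
The symbols $\mathrm{Re}$ and $\mathrm{Im}$ refer to its decomposition into
Hermitian matrices. We first take $\lambda\to0$ at arbitrary amplitude, and then
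$\xi\to0$. Below, $c$ and $C$ are positive constants that do not depend on
$\bar t$, $\tau$, $x$, or on $\xi$ and $\lambda$ in bounded ranges.

We begin with the properties of the profile. For each of the potentials, and for
$a_x$,
\begin{equation}
|d|,\ |\Delta|,\ |\Delta'|,\ \sqrt V\le C\xi\min(\tau,1),\qquad
|V-V^\infty|\le C\xi^2\min(1,\tau^{-1}),
\label{upper}
\end{equation}
where $V^\infty$ is the mean square over a period. In a charged channel we also
have, for some integer $l$,
\begin{equation}
d_g^2\le CV_g,\qquad V_g\ge c\,\xi^2\min(\tau^{2l},1),
\label{lower}
\end{equation}
where $d_g=a_g(t)-a_g(t')$. To prove this, set $\xi=1$. Analyticity and
periodicity give an $l$ such that $\sum_{k=1}^l|a_g^{(k)}(\bar t)|\ge c$ for all
$\bar t$. Thus $Z=\sum_{k=1}^l|a_g^{(k)}(\bar t)|\tau^k\ge c\tau^l$ at small
$\tau$, while the Taylor remainder is $O(\tau^{l+1})$. All norms on polynomials
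of degree $l$ modulo constants are equivalent, so $\sqrt{V_g}\ge cZ$ and
$|d_g|\le CZ$. Away from $\tau=0$, $V_g$ is continuous, positive, and tends to
$V_g^\infty>0$. This proves (\ref{lower}).

At $\epsilon>0$, the integral $I_\beta$ converges absolutely, and we integrate
over $x$ first. We use van der Corput's lemma \cite{Stein}: if a real phase
$\psi$ has $|\psi''|\ge b$, or has a monotone derivative with $|\psi'|\ge b$,
then $\int e^{i\psi}$ over any interval is $O(b^{-1/2})$ or $O(b^{-1})$,
respectively. An amplitude of bounded variation may be included. The damping
factor from $\epsilon$ has total variation at most 2 in $x$. The bounds below
are therefore uniform in $\epsilon$, and dominated convergence lets us set
$\epsilon=0$.

We split $I_\beta=I_m+I_s+I_r$. Here $I_m$ is the term with $2m^2+\lambda^2$,
$I_s$ is the term $d_g^2/x^2$ contained in $d^2/x^2$, and $I_r$ is the rest.

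Introduce the Kibble masses \cite{KSS} $M_g^2=\lambda^2+V_g$,
$M_{q'}^2=m^2+V_{q'}$, and $M_q^2=m^2+V_q$. Since $a_x=(1-x)a_g-xa_{q'}$, the
phase in (\ref{main}) is
\begin{equation}
\frac{\Theta}{2\mu}=\frac{\tau}{2p}
\Big(\frac{M_g^2}{x}+\frac{M_{q'}^2}{1-x}-M_q^2\Big).
\label{phase}
\end{equation}
Its second derivative in $x$ is at least $\tau m^2/p$, with or without the field.
Each exponential in $I_m$ thus has an $x$ integral of size $O(\tau^{-1/2})$. For
$\tau\le1$ we use
\begin{equation}
\int_0^1dx\,\min\Big(2,\frac{b}{x(1-x)}\Big)\le Cb^{3/4}
\label{elem}
\end{equation}
with $b=C\tau^3$. These bounds do not involve $\lambda$, so $I_m$ has a finite
limit as $\lambda\to0$.

In a charged channel, substitute $x/(1-x)=(M_g/M_{q'})e^v$. Then
$dx=x(1-x)\,dv$, and (\ref{phase}) becomes $\varphi+w\cosh v$, where
\begin{equation}
w=\frac{\tau M_gM_{q'}}{p},\qquad
\varphi=\frac{\tau}{2p}\big(\lambda^2+V_g+V_{q'}-V_q\big).
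\end{equation}
The Cauchy-Schwarz inequality gives $|V_g+V_{q'}-V_q|\le2\sqrt{V_gV_{q'}}$.
Together with (\ref{upper}) and (\ref{lower}), this implies
\begin{equation}
|\varphi|\le C(\lambda+\xi)\,w,\qquad w\ge c\,\xi\min(\tau^{l+1},\tau).
\label{phiw}
\end{equation}

Every $x$ integral in $I_r$ now has the form $\int dv\,Q(x)e^{-iw\cosh v}$, with
$Q$ a polynomial. It is bounded by $C\kappa(w)$, where $\kappa=w^{-1/2}$ for
$w\ge1$ and $\kappa=1+\ln(1/w)$ for $w\le1$. The first case follows from the
second-derivative bound. In the second case, we use the first-derivative bound
for $|v|>1+\ln(2/w)$. A term of $I_r$ is therefore dominated, for all
$\lambda\ge0$, by
\begin{equation}
C\xi^j\int_0^\infty\frac{d\tau}{\tau}\,\min(\tau,1)\,
\kappa\big(c\,\xi\min(\tau^{l+1},\tau)\big)\le C\xi^j(1+\ln^2\xi).
\label{dom}
\end{equation}
Here $j=1$ for the term $\sigma\cdot d$ and $j=2$ for the others. Hence $I_r$
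also has a finite limit.

In a neutral channel, $\lambda=0$, $I_s=0$, and $a_x=-xa_q$. With $y=x/(1-x)$,
the integrals in $I_r$ are $\int dy\,Q(x)e^{-iby}/(1+y)$, where
$b=\tau M_q^2/2p$. They are bounded by $C\kappa(b)$, so these channels are finite
and obey (\ref{dom}) as well.

The remaining term is a Hankel integral. Since
$\int dv\,e^{-v-iw\cosh v}=-\pi H_1^{(2)}(w)$,
\begin{equation}
I_s=-\pi\int_0^\infty\frac{d\tau}{\tau}\,d_g^2\,\frac{M_{q'}}{M_g}\,
e^{-i\varphi}H_1^{(2)}(w).
\label{Is}
\end{equation}
By (\ref{phiw}),
$|e^{-i\varphi}H_1^{(2)}(w)-2i/(\pi w)|\le C\min(1,w^{-1/2})$. By (\ref{upper})
and (\ref{lower}), $d_g^2/M_g\le C\xi\min(\tau,1)$. After the pole $2i/(\pi w)$
is subtracted, the integrand is therefore dominated as in (\ref{dom}). The pole
itself contributes
\begin{equation}
-2ip\int_0^\infty\frac{d\tau}{\tau^2}\,\frac{d_g^2}{\lambda^2+V_g}
=-\frac{2ip}{\lambda}\int_0^\infty ds\,\frac{(d_g/\tau)^2}{1+V_g/\lambda^2},
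\qquad\tau=\lambda s .
\label{pole}
\end{equation}
The last integrand is at most $C\min(1,s^{-2})$, by (\ref{upper}) and
(\ref{lower}). It tends to $f_g^2/(1+f_g^2s^2/12)$, where $f_g=\beta(f(\bar t))$.
The integral over $s$ thus tends to $\sqrt3\,\pi|f_g|$, boundedly in $\bar t$.

The term (\ref{pole}) is purely imaginary, and it is the only term without a
limit. We conclude that \emph{at any amplitude, $\mathrm{Re}\,\delta m$ and all
spin-dependent terms have finite limits as the $\lambda_\beta$ tend to zero}.
These limits do not depend on the ratios of the $\lambda_\beta$. The width
diverges:
\begin{equation}
\mathrm{Im}\,\delta m=-\frac{\sqrt3\,\alpha_s}{2}\,\frac pm
\sum_{\beta\ \rm charged}\frac{C_\beta}{\lambda_\beta}
\Big[\big\langle|\beta(f)|\big\rangle+o(1)\Big].
\label{width}
\end{equation}

We now evaluate the limit of $\mathrm{Re}\,\delta m$ for $\xi\to0$. From here on
$\lambda=0$, and $\bar a_\beta=\langle|\beta(a)|^2\rangle^{1/2}$, which is
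proportional to $\xi$. The terms of $I_r$ with $j=2$ are $O(\xi^2\ln^2\xi)$ by
(\ref{dom}).

In $I_m$ and in the term $\sigma\cdot d$, we replace $V_x$ by $V_x^\infty$. By
(\ref{upper}), the phase changes by at most $C\xi^2\min(\tau,1)/[x(1-x)]$. By
(\ref{elem}), the resulting error from $\tau\le\xi^{-4}$ is
$O(\xi^{3/2}|\ln\xi|)$. For $\tau>\xi^{-4}$, the bound $O(\tau^{-1/2})$ gives an
error $O(\xi^2)$. After the replacement, the phase does not depend on $\bar t$,
so the term $\sigma\cdot d$ averages to zero. The term $I_m$ becomes a Frullani
integral:
\begin{equation}
I_m=-2m^2\int_0^1dx\,\ln\Big(1+\frac{V_x^\infty}{x^2m^2}\Big)+o(\xi)
=-2\pi m\,\bar a_\beta+o(\xi).
\label{Im}
\end{equation}
In the last step, we put $x=\xi x'$ and used dominated convergence with
$\int_0^\infty dx'\ln(1+b^2/x'^2)=\pi b$. In neutral channels, (\ref{Im}) holds
with $\bar a_\beta=0$.

It remains to evaluate
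\[
\mathrm{Re}\,I_s=-\pi\int_0^\infty\frac{d\tau}{\tau}\,d_g^2\,\frac{M_{q'}}{M_g}
\big[\cos\varphi\,J_1(w)-\sin\varphi\,Y_1(w)\big].
\]
Divide by $\xi$ and put $s=\xi\tau$. At fixed $s$, as $\xi\to0$, we have
$\varphi\to0$, $M_{q'}\to m$, $M_g/\bar a_\beta\to1$, and
$w\to w_0=sm(\bar a_\beta/\xi)/p$.

For $s\le1$, (\ref{phiw}) gives $|\sin\varphi\,Y_1(w)|\le C\xi$, so this region
of the $Y_1$ term contributes $O(\xi|\ln\xi|)$. For $s>1$, the integrand is
dominated by $Cs^{-3/2}$ and tends to zero. The $Y_1$ term therefore drops out.

In the $J_1$ term, the factor that multiplies $d_g^2/\xi^2$ is dominated by
$C\min(1,s^{-3/2})$, so it converges in $L^1(ds)$. The function $d_g^2/\xi^2$ is
bounded and periodic in $s/\xi$. By the Riemann-Lebesgue lemma, it can be
replaced by its mean over $\tau$. The mean of $d_g^2$ over $\tau$ and $\bar t$ is
$2\bar a_\beta^2$. Using $\int_0^\infty J_1(w_0)\,dw_0/w_0=1$, we obtain
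\begin{equation}
\langle\mathrm{Re}\,I_s\rangle=-2\pi m\,\bar a_\beta+o(\xi).
\label{Isweak}
\end{equation}

Adding (\ref{Im}) and (\ref{Isweak}) in (\ref{channels}) gives the weak-field
mass shift
\begin{equation}
\lim_{\lambda\to0}\mathrm{Re}\,\delta m
=-\alpha_s\sum_\beta C_\beta\,\big\langle|\beta(a)|^2\big\rangle^{1/2}+o(\xi).
\label{linear}
\end{equation}
The leading term does not depend on the frequency of the wave, or on the mass,
momentum, and spin of the fermion. For a fundamental quark, it is (\ref{SUN}). In
$SU(2)$, the wave $A^3_\mu=\varepsilon_\mu\cos\omega t$ gives
$\mathrm{Re}\,\delta m\simeq-\alpha_s\,g|\varepsilon_\perp|/(2\sqrt2)$.

\section{Fermion condensate in the Yang-Mills plane wave}

We return to an arbitrary wave (\ref{wave}) and adapt Schwinger's proper-time
argument \cite{Schwinger}. As in \cite{Parazian}, the condensate is the trace of
the Dirac propagator in the classical field. Put
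$\mathcal H=D^2+m^2+\frac12\sigma\mathcal F$, where
$\sigma\mathcal F=2i\gamma^+\gamma^if_i(t)$. The propagator is
$(i\slashed D+m)\int_0^\infty ds\,e^{-is\mathcal H}$. The term with $\slashed D$
has an odd number of Dirac matrices, so
\begin{equation}
\langle\bar\psi\psi\rangle_{\mathcal A}
=-m\int_0^\infty ds\;\mathrm{tr}\,\langle x|e^{-is\mathcal H}|x\rangle .
\end{equation}
On functions proportional to $e^{-ipz}$,
\[
\mathcal H=-2ip\,\partial_t+\big[-\nabla_r^2+m^2-2p\,r\cdot f(t)
+\tfrac12\sigma\mathcal F(t)\big].
\]
The first term translates $t$ by $2ps$. Therefore
\begin{equation}
\langle x|e^{-is\mathcal H}|x'\rangle=\int\frac{dp}{2\pi}\,e^{-ip(z-z')}\,
\delta(t-t'-2ps)\,k_p(s;r,r'),
\end{equation}
where $k_p$ is the propagator of the bracket along $t=t'+2ps$. It is continuous
in $p$. This follows from (\ref{K}), with the bounded, $r$-independent term
$\frac12\sigma\mathcal F$ absorbed in the interaction picture; the norm bound
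used there does not require self-adjointness.

At $t=t'$, the delta function sets $p=0$, and the potential $2p\,r\cdot f$
disappears. Also $(\sigma\mathcal F)^2=0$, because $(\gamma^+)^2=0$, whether or
not $f_1$ and $f_2$ commute. Thus
\begin{equation}
\langle x|e^{-is\mathcal H}|x\rangle=\frac{e^{-ism^2}}{16\pi^2is^2}
\Big(1-\frac{is}{2}\,\sigma\mathcal F(t)\Big).
\label{heat}
\end{equation}
The second term is traceless, so
\begin{equation}
\langle\bar\psi\psi\rangle_{\mathcal A}-\langle\bar\psi\psi\rangle_{\rm free}=0 .
\label{cond}
\end{equation}
The cancellation takes place at each proper time, so it holds for every
proper-time regulator. The nonzero, cutoff-dependent value in \cite{Parazian}
comes from a factor $\cos^2\theta$ in the propagator adopted there. No such
factor is present in (\ref{heat}).

The same argument applies to the gluon operator in the background Feynman gauge.
At $t=t'$, its kernel is the free one times the exponential of a multiple of
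$s\mathcal F_{\mu\nu}$. Since $\mathcal F_{\mu\nu}=n_\mu f_\nu-n_\nu f_\mu$ and
$n^2=n\cdot f=0$, every field-dependent term contains $n_\mu$ or $n_\nu$. This is
the property used in Section 3.

\section{Discussion and applications}

Equation (\ref{linear}) replaces the weak-field correction of \cite{Parazian},
which is proportional to
$(\varepsilon^a\cdot P)(\varepsilon^a\cdot P)/(n\cdot P)^2$. That expression
changes under the gauge transformation
$\varepsilon_\mu^a\to\varepsilon_\mu^a+c^an_\mu$ of a commuting wave. The complete
result (\ref{channels}) depends on the fermion momentum only through $n\cdot P$.

The linear law comes entirely from charged gluons and has no counterpart in QED.
In the wave, these gluons acquire the Kibble mass $\bar a_\beta$, which screens
the Coulomb field of the fermion. A screening mass $\bar a_\beta$ lowers the
Coulomb self-energy by $\alpha_sC_\beta\bar a_\beta/2$, and this is the
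contribution (\ref{Im}). The soft-gluon term (\ref{Isweak}) doubles it. Since the
result is not analytic in the field, it cannot be found at any finite order in
background insertions.

The divergence (\ref{width}) comes from gluons with $k^+\to0$, which travel with
the wave and probe its infinite transverse extent. It is the integrated form of
the $x^{-4/3}$ spectrum of \cite{Zakharov}. A width linear in the field is also
familiar from the decay $\nu\to eW$ in a strong crossed field \cite{KMS}. For
massless gluons, there is thus no finite complex one-loop mass. The quantity
(\ref{linear}) gives the order-$\alpha_s$ phase of the forward amplitude and
should not be read as the position of a narrow pole. It is defined with the
gauge-invariant Higgs regulator, and we make no claim for a sharp cutoff on $x$.

Two problems remain open. For noncommuting pulses, (\ref{main}) gives the exact
integrand at each $x$, but we have not analyzed the removal of $\epsilon$ or the
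endpoints of the $x$ integral. Also, variations of (\ref{main}) with respect to
$f$ give the one-loop vertices only for gluons that move parallel to the wave,
with any color and polarization. The vertex for a general gluon momentum needs a
separate calculation. The spin terms of (\ref{main}), which are infrared finite
in the periodic waves of Section 4, can be used to study radiative spin
precession and polarization of quarks in coherent color fields.

\begin{thebibliography}{99}

\bibitem{Schwinger} J. Schwinger, Phys. Rev. \textbf{82} (1951) 664.

\bibitem{Ritus} V. I. Ritus, Ann. Phys. \textbf{69} (1972) 555.

\bibitem{BKMS} V. N. Baier, V. M. Katkov, A. I. Milstein, and
V. M. Strakhovenko, Sov. Phys. JETP \textbf{42} (1975) 400.

\bibitem{DP} A. Di Piazza and T. P\u{a}tuleanu, \emph{The electron mass shift in
an intense plane wave}, arXiv:2106.13720.

\bibitem{IKT} A. Ilderton, B. King, and S. Tang, \emph{Loop spin effects in
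intense background fields}, arXiv:2008.08578.

\bibitem{Torgrimsson} G. Torgrimsson, \emph{Loops and polarization in
strong-field QED}, arXiv:2012.12701.

\bibitem{ACMN} T. Adamo, E. Casali, L. Mason, and S. Nekovar, \emph{Plane wave
backgrounds and colour-kinematics duality}, arXiv:1810.05115.

\bibitem{GluonProp} \emph{The non-Abelian gauge field propagator in a plane wave
background field}, arXiv:1803.08571.

\bibitem{AI} T. Adamo and A. Ilderton, \emph{Gluon helicity flip in a plane wave
background}, arXiv:1903.01491.

\bibitem{Zakharov} B. G. Zakharov, \emph{Parton energy loss due to
synchrotron-like gluon emission}, arXiv:0809.0599.

\bibitem{Synch} \emph{Synchrotron radiation in a chromo-magnetic field},
arXiv:1111.4968.

\bibitem{Coleman} S. Coleman, Phys. Lett. B \textbf{70} (1977) 59.

\bibitem{Parazian} V. V. Parazian, \emph{Fermion renormalized vertex functions,
effective mass, and condensate in an external Yang-Mills gauge field},
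arXiv:2605.25578.

\bibitem{Parazian2} V. V. Parazian, \emph{Spin precession and anomalous dipole
couplings in a plane-wave Yang-Mills background}, arXiv:2608.18817.

\bibitem{BKS} J. D. Bjorken, J. B. Kogut, and D. E. Soper, Phys. Rev. D
\textbf{3} (1971) 1382.

\bibitem{Feynman} R. P. Feynman, Phys. Rev. \textbf{84} (1951) 108.

\bibitem{Soper} D. E. Soper, Phys. Rev. D \textbf{4} (1971) 1620.

\bibitem{LB} G. P. Lepage and S. J. Brodsky, Phys. Rev. D \textbf{22} (1980)
2157.

\bibitem{Dinu} V. Dinu, Phys. Rev. A \textbf{87} (2013) 052101.

\bibitem{EH} E. Eichten and B. Hill, Phys. Lett. B \textbf{243} (1990) 427.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University
Press, 1993), Chapter VIII, Section 1.

\bibitem{KSS} T. W. B. Kibble, A. Salam, and J. Strathdee, Nucl. Phys. B
\textbf{96} (1975) 255.

\bibitem{KMS} A. V. Kuznetsov, N. V. Mikheev, and A. V. Serghienko, \emph{High
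energy neutrino absorption by W production in a strong magnetic field},
arXiv:1002.3804.

\end{thebibliography}

\end{document}
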